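\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[The Arnoux--Yoccoz disc without Ratner's theorem]
{The Arnoux--Yoccoz Teichm\"uller disc without Ratner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubert, Lanneau and M\"oller proved that the Arnoux--Yoccoz surface of genus
three carries a second pseudo-Anosov diffeomorphism, with expansion factor of
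degree six, and that its Teichm\"uller disc is dense in the hyperelliptic locus
of $\HHH^{\mathrm{odd}}(2,2)$. We give short proofs of both theorems.

The second diffeomorphism is read off from the three cycles of a permutation of
forty symbols. In the proof of density, an elementary approximation by primitive
lattice vectors replaces the theorems of Ratner and of
Eskin--Mirzakhani--Mohammadi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In genus two, McMullen showed that a translation surface with an affine
pseudo-Anosov diffeomorphism never has a dense orbit in its stratum
(see~\cite{Mc}). An example of Arnoux and Yoccoz~\cite{AY} shows how different
genus three is. Let $\alpha=0.5436\dots$ be the real solution of
$$\alpha+\alpha^2+\alpha^3=1.$$
Their example is a pseudo-Anosov diffeomorphism $\Phi$ with expansion factor
$\alpha^{-1}$, acting affinely on a translation surface $(X,\omega)$ with two
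double zeroes. This surface belongs to the hyperelliptic locus $\LLL$ of the
component $\HHH^{\mathrm{odd}}(2,2)$. We give new proofs of the two main results
of Hubert, Lanneau and M\"oller~\cite{HLM1}.

\begin{Theorem}[Hubert--Lanneau--M\"oller]\label{thm:pA}
The surface $(X,\omega)$ has an affine pseudo-Anosov diffeomorphism $\tilde\Phi$
that has no invariant direction in common with $\Phi$, and so does not commute
with $\Phi$. The expansion factor of $\tilde\Phi$ has degree $6$ over $\Q$.
\end{Theorem}

Hubert and Lanneau~\cite{HL} had shown that $(X,\omega)$ has no parabolic affine
diffeomorphism, whence the following consequence.

\begin{Corollary}
The Veech group of $(X,\omega)$ is non-elementary and has no parabolic element.
\end{Corollary}

\begin{Theorem}[Hubert--Lanneau--M\"oller]\label{thm:dense}
The $\GL_2^+(\R)$-orbit of $(X,\omega)$ is dense in $\LLL$. Equivalently, its
$\SL_2(\R)$-orbit is dense among the surfaces in $\LLL$ of the same area.
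\end{Theorem}

Both theorems pass to quadratic differentials through the equivariant
identifications of $\LLL$ with $\QQQ(1,1,-1^6)$ and $\QQQ(1,1,1,1)$
(see~\cite{La}).

The proof of Theorem~\ref{thm:dense} in~\cite{HLM1} follows McMullen's
method~\cite{Mc}. The surface is split into two tori and two cylinders, Ratner's
theorem is applied to the pieces, and a second splitting is used to vary their
areas. Each application of Ratner's theorem requires an incommensurability
statement for the two tori. The method was developed further in~\cite{HLM2}, and
by Nguyen~\cite{Ng}, who proved that three parallel cylinders with rationally
independent moduli force a dense orbit in $\HHH^{\mathrm{hyp}}(4)$. There is now
also a quick deduction from the general theory of orbit closures. By an argument
of Wright (see~\cite{HW}) based on~\cite{EM,EMM,Fi,Wr}, the orbit closure has
full rank because $\Q$ is the only totally real subfield of $\Q(\alpha)$, and
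such orbit closures are classified in~\cite{MW}.

We keep the two splittings of~\cite{HLM1}, but use no rigidity theorem. The
surface $(X,\omega)$ has three parallel cylinders with moduli
$\alpha^2/2$, $\alpha^4/2$, $\alpha^6/2$. By Kronecker's theorem they can be
twisted independently inside the orbit closure, as in Smillie--Weiss~\cite{SW}.
The point is to apply the unipotent element attached to the splitting to this
whole family of twists, rather than to a single surface. The family is a product,
so the two tori can be treated separately, and no relation between them has to be
excluded. For one torus we need only that long closed horocycles become dense in
the space of lattices. This is classical (see~\cite{Sa} for equidistribution),
and we prove what we need in a few lines. As in~\cite{HLM1}, the ergodicity
theorem of Masur and Veech is used at the very end, to pass from an open set to
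all of $\LLL$.

For Theorem~\ref{thm:pA} we compare two completely periodic directions. This idea
comes from~\cite{HLM1}, and so do the two directions, up to the action of $\Phi$.
The simplification lies in the verification. Starting from Bowman's
polygons~\cite{Bo}, we present the surface as three cylinders, each with a half
twist. The return map in the second direction is then described by a permutation
of forty symbols, and all lengths and twists are found by counting entries in its
cycles.

\section{Background}

\subsection{Pseudo-Anosov diffeomorphisms and Veech groups}
The group $\GL_2^+(\R)$ acts on translation surfaces through their charts. The
stabilizer of a surface is its Veech group, and consists of the derivatives of
its orientation-preserving affine diffeomorphisms. If such a derivative $A$
satisfies $|\operatorname{tr}A|>2$, the diffeomorphism is pseudo-Anosov. Its
invariant directions are the eigendirections of $A$, and its expansion factor
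$\lambda$ satisfies $\lambda+\lambda^{-1}=|\operatorname{tr}A|$.

We write $u\wedge v=\det(u,v)$ for $u,v\in\R^2$, and often name a segment by its
vector.

\subsection{The hyperelliptic locus}
The locus $\LLL$ consists of the surfaces in $\HHH(2,2)$ with a hyperelliptic
involution that fixes both zeroes. Taking the quotient by this involution
identifies $\LLL$ with the stratum $\QQQ(1,1,-1^6)$ of quadratic differentials on
the sphere, which is connected and of complex dimension $6$ (see~\cite{KZ,La}).
By the theorem of Masur and Veech~\cite{Ma,Ve}, $\SL_2(\R)$ acts ergodically on
each hypersurface of constant area in this stratum, for a measure in the Lebesgue
class. A non-empty invariant open set is therefore dense, which gives the only
consequence that we use.

\begin{Lemma}\label{lm:ergodic}
A closed $\GL_2^+(\R)$-invariant subset of $\LLL$ with non-empty interior is
equal to $\LLL$.
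\end{Lemma}

\section{Completely periodic directions}\label{sec:model}

One family of surfaces serves for both theorems. Call six vectors
$\gamma,v_1,v_2,\delta_0,\delta_1,\delta_2$ \emph{admissible} if
$$\gamma\wedge\delta_0>0,\qquad v_i\wedge\delta_0>0,\qquad
v_i\wedge\delta_i>0\qquad(i=1,2),$$
and put $v_0=v_1+v_2+2\gamma$. Take four parallelograms $Q_1,R,Q_2,R'$ with bases
$v_1,\gamma,v_2,\gamma$ and second side $\delta_0$. Glue them cyclically along
the sides $\delta_0$ to form an annulus $\CCC_0$. Glue the top of $R$ to its
bottom, and likewise for $R'$. For $i=1,2$, let $\CCC_i$ be the cylinder obtained
from the parallelogram spanned by $v_i,\delta_i$ by identifying its sides
$\delta_i$. Glue its bottom to the top of $Q_i$, and its top to the bottom of
$Q_i$. We denote the resulting surface (Figure~\ref{fig:model}) by
$$Y(\gamma,v_1,v_2;\delta_0,\delta_1,\delta_2).$$

\begin{figure}[ht]
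\begin{tikzpicture}[scale=1.5]
\draw (0,0)--(2.2,0.2)--(3.2,0)--(4.8,0.3)--(5.8,0.1)--(6.2,1.3)--(5.2,1.5)
      --(3.6,1.2)--(2.6,1.4)--(0.4,1.2)--cycle;
\draw (2.2,0.2)--(2.6,1.4) (3.2,0)--(3.6,1.2) (4.8,0.3)--(5.2,1.5);
\draw (0.4,1.2)--(0.2,2.1)--(2.4,2.3)--(2.6,1.4);
\draw (3.6,1.2)--(3.9,2.1)--(5.5,2.4)--(5.2,1.5);
\node at (1.3,0.7) {$Q_1$}; \node at (2.9,0.7) {$R$};
\node at (4.2,0.75) {$Q_2$}; \node at (5.5,0.8) {$R'$};
\node at (1.4,1.75) {$\CCC_1$}; \node at (4.55,1.8) {$\CCC_2$};
\node[below] at (1.1,0.1) {$v_1$}; \node[below] at (2.7,0.1) {$\gamma$};
\node[below] at (4,0.15) {$v_2$}; \node[below] at (5.3,0.2) {$\gamma$};
\node[left] at (0.2,0.6) {$\delta_0$}; \node[left] at (0.3,1.65) {$\delta_1$};
\node[left] at (3.75,1.7) {$\delta_2$};
\foreach \x/\y in {0/0,2.2/0.2,0.4/1.2,2.6/1.4,0.2/2.1,2.4/2.3,5.8/0.1,6.2/1.3}
  \fill (\x,\y) circle (1.4pt);
\foreach \x/\y in {3.2/0,4.8/0.3,3.6/1.2,5.2/1.5,3.9/2.1,5.5/2.4}
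  \draw[fill=white] (\x,\y) circle (1.4pt);
\end{tikzpicture}
\caption{The surface $Y(\gamma,v_1,v_2;\delta_0,\delta_1,\delta_2)$ and its two
zeroes.}\label{fig:model}
\end{figure}

\begin{Lemma}\label{lm:model}
The surface $Y$ belongs to $\LLL$, and the six vectors are local coordinates on
$\LLL$. Replacing $\delta_j$ by $\delta_j\pm v_j$, for $j=0$, $1$ or $2$, does
not change $Y$, provided that the new vectors are admissible.
\end{Lemma}

\begin{proof}
There are two cone points, each of angle $6\pi$. Rotation by $\pi$ defines an
involution that preserves $Q_1,Q_2,\CCC_1,\CCC_2$ and exchanges $R$ and $R'$. It
fixes the centres of the first four parallelograms, the midpoints of $\delta_1$
and $\delta_2$, and the two zeroes. Having eight fixed points, it is
hyperelliptic, so $Y\in\LLL$. The six vectors are periods that vary
independently, and $\LLL$ has complex dimension $6$, so they are period
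coordinates.

For $j=1,2$ the last assertion is clear. The universal cover of $\CCC_0$ is the
region between a broken line $\Gamma$ of period $v_0$ and its translate
$\Gamma+\delta_0$. This translate, with its labelled sides, is also
$\Gamma+\delta_0\pm v_0$. This proves the case $j=0$.
\end{proof}

If $\gamma,v_1,v_2$ are parallel, then $\CCC_0,\CCC_1,\CCC_2$ are parallel
cylinders with core vectors $v_0,v_1,v_2$. Following~\cite{HLM1}, we speak of a
\emph{3C-direction}. A decomposition into three parallel cylinders is of this
kind precisely when the following two conditions hold.
\begin{enumerate}
\item For $i=1,2$, each boundary component of $\CCC_i$ is a single saddle
connection, labelled $v_i$, with $\CCC_0$ on its other side.
\item Both boundary components of $\CCC_0$ read $v_1,\gamma,v_2,\bar\gamma$ in
cyclic order, where $\gamma$ and $\bar\gamma$ are two saddle connections of equal
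length.
\end{enumerate}
For $\delta_j$ one may then take any vector that crosses $\CCC_j$, satisfies
$v_j\wedge\delta_j>0$, and joins the origins of two boundary segments with the
same label.

\section{Application to the Arnoux--Yoccoz surface}

All computations take place in the cubic field $K=\Q(\alpha)$, where
$$\alpha^4=2\alpha-1,\quad \alpha^{-1}=1+\alpha+\alpha^2,\quad
\alpha^{-2}=2+2\alpha+\alpha^2,\quad \alpha^{-3}=4+3\alpha+2\alpha^2.$$
Put $p=(1+\alpha)^2/2$ and $q=(1+\alpha^2)/2$, so that $p+q=\alpha^{-1}$ and
$p-q=\alpha$. Define positive numbers $w_j,e_j,h_j$ by the following table. Note
that $w_0=w_1+w_2+2=2\alpha^{-3}$ and $\alpha^2w_1=w_2=2p$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
j&w_j&e_j&h_j=p\,e_j&h_j/w_j\\ \hline
0&8+6\alpha+4\alpha^2&1-\alpha&\alpha&\alpha^4/2\\
1&5+4\alpha+3\alpha^2&2\alpha-1&q-\alpha&\alpha^6/2\\
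2&1+2\alpha+\alpha^2&\alpha^2&1-q&\alpha^2/2
\end{array}
\end{equation}

\subsection{Construction (after J.~Bowman)}
We take the Arnoux--Yoccoz surface in the form given in~\cite[\S1.2]{Bo}. Let
$S_0$ be the square spanned by $(\alpha^2,\alpha)$ and $(-\alpha,\alpha^2)$, and
let $T_0$ be the trapezoid with vertices
$$(-\alpha,\alpha^2),\quad(0,0),\quad(1-\alpha,1-\alpha),\quad(\alpha^3,1).$$
Let $S_1,T_1$ be their mirror images in the vertical axis. The surface is made of
$S_0,S_1,\pm T_0,\pm T_1$. Each base of $T_i$ is glued to the base of $-T_i$ of
the same length, and the legs of the trapezoids are glued to the sides of the
squares, all by translations. The invariant directions of $\Phi$ are horizontal
and vertical. The presentation used in~\cite{HLM1} differs from this one by a
rescaling of the axes. Both theorems depend only on the $\GL_2^+(\R)$-orbit, so
we are free to change coordinates.

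\begin{Lemma}\label{lm:AY}
In the basis $(\alpha,\alpha^2)$, $(-\alpha,\alpha^2)$ of $\R^2$, the
Arnoux--Yoccoz surface is $Y(\gamma,v_1,v_2;\delta_0,\delta_1,\delta_2)$ with
$$\gamma=(1,0),\qquad v_j=(w_j,0),\qquad \delta_j=(w_j/2,\,h_j).$$
The invariant directions of $\Phi$ are $(1,\pm1)$.
\end{Lemma}

\begin{proof}
The last assertion is immediate. Given vectors $z_0,\dots,z_5$, indexed modulo
$6$, let $P_i$ be the parallelogram spanned by $z_i$ and $z_{i+1}$. Glue the two
sides $z_i$ of $P_{i-1}$ to the two sides $z_i$ of $P_i$ by translations. There
is only one way to do so, and the signs of the $z_i$ play no role. We call the
resulting surface a \emph{chain}.

Suppose that $u,z,u'$ are consecutive vectors of a chain, with $u\wedge z>0$ and
$z\wedge u'>0$. Cut the first parallelogram along its diagonal $d=z-u$, and
attach the halves to the second along the sides $z$. This gives the hexagon with
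successive sides
\begin{equation}\label{eq:hexagon}
u,\ d,\ u',\ -u,\ -d,\ -u',
\end{equation}
in which the sides $\pm d$ are identified. If $z'=d+u'$ also satisfies
$u\wedge z'>0$ and $z'\wedge u'>0$, then $u,z',u'$ give the same hexagon, this
time by cutting the second parallelogram. So exchanging $z$ and $z'=z+u'-u$ does
not change the surface.

The union of $T_0$ and $-T_0$ along their long bases is the
hexagon~\eqref{eq:hexagon} with $u=(\alpha,-\alpha^2)$, $z=(1,\alpha^3)$ and
$u'=(-\alpha^2,\alpha)$, and $\pm T_1$ form its mirror image. Hence the
Arnoux--Yoccoz surface is the chain
$$(\alpha,-\alpha^2),\ (1,\alpha^3),\ (-\alpha^2,\alpha),\
(-\alpha,-\alpha^2),\ (1,-\alpha^3),\ (\alpha^2,\alpha).$$
In the new basis it reads
$$(0,-1),\ (p,-q),\ (q,p),\ (-1,0),\ (q,-p),\ (p,q).$$
Put $r=1+p+q$, so that $2(p+r)=w_1$. Exchanges at $z_2$ and $z_4$ give the chain
$$(0,-1),\ (p,-q),\ (r,\alpha),\ (-1,0),\ (r,-\alpha),\ (p,q).$$
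They are allowed because $z_i\wedge z_{i+1}>0$ for $1\le i\le4$ in both lists.

Let $E$ be the hexagon with vertices
$$(0,-h_1),\qquad(\pm(p+r),0),\qquad(\pm p,h_0),\qquad(0,h_0+h_2).$$
The diagonals from its lowest vertex are $(p,q)$, $(0,1)$ and $(-p,q)$. They cut
$E$ into halves of the parallelograms $P_4,P_5,P_0,P_1$ of the last chain. The
other halves form $-E$. Thus the surface consists of $\pm E$, $P_2$ and $P_3$,
and the two lower and two upper sides of $E$ are glued to the corresponding sides
of $-E$.

The horizontal lines at heights $0$ and $h_0$ cut $E$ into two isosceles
triangles and a trapezoid. The lower triangle and its negative form a cylinder
$\CCC_1$, and the upper triangle and its negative form a cylinder $\CCC_2$, with
the stated $v_i$ and $\delta_i$. The trapezoid, $P_3$, the negative of the
trapezoid and $P_2$, in this order, form a cylinder $\CCC_0$. The top of $P_2$ is
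the bottom of $P_3$ and vice versa, so conditions (1) and (2) of
Section~\ref{sec:model} hold. The origins of the two sides $v_1$ of $\CCC_0$ are
$(-p-r,0)$ and $(p+1,h_0)$, which gives $\delta_0=(w_0/2,h_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pA}}
We use the coordinates of Lemma~\ref{lm:AY} and study the straight-line flow with
velocity
$$\gamma'=p\,(\alpha^{-3},1).$$
By~\eqref{eq:table}, it crosses $\CCC_j$ in time $e_j$.

\subsubsection*{The return map}
Identify the bottom of $\CCC_0$ with $\R/w_0\Z$ so that $v_1$ and $v_2$ become
$I_1=[0,w_1)$ and $I_2=[w_1+1,w_0-1)$. When the two boundary components of
$\CCC_j$ are identified by $\delta_j$, crossing $\CCC_j$ is the rotation by
$\alpha^{-3}h_j-w_j/2$ modulo $w_j$. So the first return map $F$ is the rotation
of the whole circle by $-(2+\alpha+\alpha^2)$, followed by the rotation of $I_1$
by $3+2\alpha+2\alpha^2$ and the rotation of $I_2$ by $1$.

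Define a permutation $\sigma$ of $\Z/40\Z$ in the same way: subtract $9$, then
rotate the block $\{0,\dots,25\}$ by $15$ and the block $\{29,\dots,36\}$ by $3$.
Its cycles are
\begin{align*}
c_0&=(1\ \ 35\ \ 26\ \ 6\ \ 37\ \ 28\ \ 8\ \ 39\ \ 33\ \ 13\ \ 19\ \ 25\ \ 5\ \
31\ \ 11\ \ 17\ \ 23\ \ 3\ \ 29\ \ 9\ \ 15\ \ 21),\\
c_1&=(2\ \ 36\ \ 27\ \ 7\ \ 38\ \ 32\ \ 12\ \ 18\ \ 24\ \ 4\ \ 30\ \ 10\ \ 16\ \
22),\\
c_2&=(0\ \ 34\ \ 14\ \ 20).
\end{align*}
Starting from $x_0=0$, lay down intervals $J_k=[x_k,x_{k+1})$ for $0\le k<40$,
giving $J_k$ the length $e_j$ if $k\in c_j$. If $n_j$ entries of $c_j$ are
smaller than $k$, then $x_k=\sum n_je_j$. We find:
$$
\begin{array}{c|c|l}
k&(n_0,n_1,n_2)&x_k\\ \hline
9&(5,3,1)&2+\alpha+\alpha^2\\
15&(8,5,2)&3+2\alpha+2\alpha^2\\
26&(14,9,3)&w_1\\
29&(16,10,3)&w_1+1\\
32&(18,11,3)&w_1+2\\
37&(20,13,4)&w_0-1\\
40&(22,14,4)&w_0
\end{array}
$$
It follows that $F$ is the map that translates each $J_k$ onto $J_{\sigma(k)}$.
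Indeed, the inverse of either map cuts the circle at
$x_0,x_{15},x_{26},x_{29},x_{32},x_{37}$, exchanges the first piece with the
second and the fourth with the fifth, and lays the pieces down starting at $x_9$.
The time needed to reach $J_k$ from $J_{\sigma^{-1}(k)}$ is
\begin{equation}\label{eq:time}
e_0+e_1\ \text{ if }0\le k\le25,\qquad e_0+e_2\ \text{ if }29\le k\le36,\qquad
e_0\ \text{ otherwise}.
\end{equation}

\subsubsection*{The cylinders}
The flow has six outgoing separatrices. Four start at
$x_0,x_{26},x_{29},x_{37}$. The other two start on the bottoms of $\CCC_1$ and
$\CCC_2$, and reach $x_{15}$ and $x_{32}$ at times $e_1$ and $e_2$. In each case
we write $s_k$ for the separatrix associated with $x_k$. None of these points is
interior to one of the forty intervals. So the intervals of the cycle $c_j$ sweep
out a cylinder $\CCC'_j$ of horizontal width $e_j$, these three cylinders fill
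the surface, and the $s_k$ are saddle connections.

The cylinder through $J_k$ lies to the right of $s_k$, and the cylinder through
$J_{k-1}$ lies to its left. The cycles therefore give the boundaries, in the
order of the flow:
$$
\begin{array}{c|c|c}
&\text{left boundary}&\text{right boundary}\\ \hline
\CCC'_0&s_{37},\ s_{29},\ s_{15},\ s_{26}&s_{32},\ s_{29},\ s_{0},\ s_{26}\\
\CCC'_1&s_{32}&s_{37}\\
\CCC'_2&s_0&s_{15}
\end{array}
$$
By~\eqref{eq:time}, the itineraries $26\to6\to37$ and $29\to9\to15$, the latter
shortened by $e_1$, show that $s_{26}$ and $s_{29}$ both take time $2e_0+e_1=1$.
The periods of $\CCC'_1$ and $\CCC'_2$ are
$$14e_0+9e_1+3e_2=w_1\qquad\text{and}\qquad4e_0+3e_1+e_2=w_2.$$
Thus $\gamma'$ is a 3C-direction, with core vectors $v'_j=w_j\gamma'$.

\subsubsection*{The twists}
Cross $\CCC'_0$, $\CCC'_1$, $\CCC'_2$ from left to right, going from the origins
of $s_{26},s_{32},s_0$ to those of $s_{26},s_{37},s_{15}$ respectively. The
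crossing vectors are $(e_j,0)+\tau_j\gamma'$, where the $\tau_j$ are read from
the cycles: $\tau_0$ is the time from $J_{26}$ to $J_{25}$, $-\tau_1$ is the time
from $J_{36}$ to $J_{32}$ less $e_2$, and $\tau_2$ is the time from $J_0$ to
$J_{14}$ less $e_1$. By~\eqref{eq:time},
$$\tau_0=9e_0+5e_1+e_2,\qquad\tau_1=-4e_0-e_1,\qquad\tau_2=2e_0+e_2.$$
Reverse these vectors to obtain the orientation required in
Section~\ref{sec:model}. Then
\begin{equation}\label{eq:second}
(X,\omega)=Y(\gamma',v'_1,v'_2;\delta'_0,\delta'_1,\delta'_2),\qquad
\delta'_j=-(e_j,0)-\tau_j\gamma'.
\end{equation}
Up to a common shear, these are again three half twists. Indeed, with
$\kappa=(31+24\alpha+15\alpha^2)/2$ we have
\begin{equation}\label{eq:twists}
\begin{aligned}
2\tau_0+w_0&=16+8\alpha+6\alpha^2=2\kappa e_0,\\
2\tau_1+w_1&=-1+8\alpha+3\alpha^2=2\kappa e_1,\\
2\tau_2+5w_2&=9+6\alpha+7\alpha^2=2\kappa e_2.
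\end{aligned}
\end{equation}

\subsubsection*{The diffeomorphism}
Let $A$ be the linear map with $A(1,0)=\gamma'$ and
$A(0,p)=-(1,0)-\kappa\gamma'$, that is,
$$A=\begin{pmatrix}p\alpha^{-3}&-p^{-1}-\kappa\alpha^{-3}\\
p&-\kappa\end{pmatrix}\in\SL_2(K).$$
Then $A\gamma=\gamma'$ and $Av_j=v'_j$, and by~\eqref{eq:twists}
$$A\delta_j=-(e_j,0)-(\kappa e_j-w_j/2)\,\gamma'\in\delta'_j+\Z v'_j.$$
By~\eqref{eq:second} and Lemma~\ref{lm:model}, $A$ stabilizes $(X,\omega)$. Its
trace is $-t$, where
$$t=\kappa-p\alpha^{-3}=11+8\alpha+5\alpha^2>2.$$
So $A$ is the derivative of a pseudo-Anosov diffeomorphism $\tilde\Phi$, whose
expansion factor satisfies $\tilde\lambda+\tilde\lambda^{-1}=t$.

Since $t$ is irrational, $\Q(t)=K$. The polynomial $x^3+x^2+x-1$ has the root $2$
modulo $13$, and its discriminant $-44$ is prime to $13$. Hence $\alpha\mapsto2$
defines a homomorphism from the ring of integers of $K$ to $\Z/13\Z$. It sends
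$t^2-4$ to $8$, which is not a square modulo $13$. Thus $\tilde\lambda\notin K$,
and $\tilde\lambda$ has degree $6$ over $\Q$.

It follows also that $A$ has no eigenvector in $K^2$. In particular it preserves
neither of the invariant directions $(1,\pm1)$ of $\Phi$. \qed

\section{Closure of the disc}

By Lemma~\ref{lm:AY} and~\eqref{eq:table}, the Arnoux--Yoccoz surface has a
3C-direction whose moduli are proportional to $1$, $\alpha^2$ and
$\alpha^4=2\alpha-1$. These numbers are linearly independent over $\Q$, so
Theorem~\ref{thm:dense} is a special case of the following statement.

\begin{Theorem}\label{thm:criterion}
If a surface has a 3C-direction whose three moduli are linearly independent over
$\Q$, then its $\GL_2^+(\R)$-orbit is dense in $\LLL$.
\end{Theorem}

Throughout this section $Z\subset\LLL$ is a closed $\GL_2^+(\R)$-invariant set,
and we write $\beta$ for $\delta_0$.

We first recall the splittings of~\cite{HLM1}. Let $\gamma\wedge\beta>0$, and let
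$\Lambda_1,\Lambda_2$ be lattices such that the segment $[0,\beta]$ embeds in
both tori $\R^2/\Lambda_i$. This is an open condition. Slit each torus along the
segment. Join the right bank of each slit to the left bank of the other by the
cylinder made from the parallelogram spanned by $\gamma,\beta$ by identifying its
sides $\gamma$. We call this a \emph{splitting} of the resulting surface
$\Sigma(\Lambda_1,\Lambda_2;\gamma,\beta)\in\LLL$, with \emph{areas}
$$(a_0,a_1,a_2)=\bigl(\gamma\wedge\beta,\ \operatorname{area}(\R^2/\Lambda_1),\
\operatorname{area}(\R^2/\Lambda_2)\bigr).$$
The construction is continuous and $\GL_2^+(\R)$-equivariant, and depends on
$\gamma$ only modulo $\Z\beta$. In Figure~\ref{fig:model} the slit tori are
$Q_i\cup\CCC_i$ and the cylinders are $R$ and $R'$. Thus
\begin{equation}\label{eq:split}
Y(\gamma,v_1,v_2;\beta,\delta_1,\delta_2)
=\Sigma(\Lambda_1,\Lambda_2;\gamma,\beta),\qquad
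\Lambda_i=\Z v_i+\Z(\beta+\delta_i).
\end{equation}

\subsection{Moving the two tori independently}

\begin{Lemma}\label{lm:tori}
Suppose that $Z$ contains
$Y(\gamma,v_1,v_2;\beta,\delta_1+t_1v_1,\delta_2+t_2v_2)$ for all
$t_1,t_2\in\R$. Then $Z$ contains every surface that has a splitting with areas
$$a_0=\gamma\wedge\beta,\qquad a_i=v_i\wedge(\beta+\delta_i)\quad(i=1,2).$$
\end{Lemma}

\begin{proof}
As $t_i$ varies, $\Z v_i+\Z(\beta+\delta_i+t_iv_i)$ runs through all lattices of
covolume $a_i$ that have $v_i$ as a primitive vector. Let $N\in\SL_2(\R)$ be
defined by $N\beta=\beta$ and $N\gamma=\gamma+\beta$. It leaves the two cylinders
of the splitting unchanged. Applying $N^n$ to our family and
using~\eqref{eq:split}, we obtain for each $n$:
\begin{itemize}
\item[$(*)$] $Z$ contains $\Sigma(\Lambda_1,\Lambda_2;\gamma,\beta)$ whenever
each $\Lambda_i$ has covolume $a_i$ and has $N^nv_i$ as a primitive vector.
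\end{itemize}
Here $N^nv_i=v_i+n\mu_i\beta$, with $\mu_i=(v_i\wedge\beta)/a_0>0$.

Now take any splitting with the given areas. After applying an element of
$\SL_2(\R)$, it has the form $\Sigma(\Lambda_1,\Lambda_2;\gamma,\beta)$ with our
$\gamma$ and $\beta$. Since $Z$ is closed, we may rotate each lattice by an
arbitrarily small angle and assume that $\Lambda_i$ has a basis $b_i,f_i$ with
$b_i$ parallel to $\beta$.

All the vectors $f_i+mb_i$, $m\in\Z$, are primitive in $\Lambda_i$. For each $n$
choose one of them, $y_{i,n}$, so that $N^nv_i-y_{i,n}$ stays bounded as
$n\to\infty$. Since $|N^nv_i|\to\infty$, the ratio of the lengths of $N^nv_i$ and
$y_{i,n}$ tends to $1$, and the angle between them tends to $0$. So there are
$g_{i,n}\in\SL_2(\R)$, tending to the identity, with $g_{i,n}y_{i,n}=N^nv_i$.
By~$(*)$, the surfaces
$\Sigma(g_{1,n}\Lambda_1,g_{2,n}\Lambda_2;\gamma,\beta)$ belong to $Z$. They
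converge to $\Sigma(\Lambda_1,\Lambda_2;\gamma,\beta)$.
\end{proof}

\subsection{Splitting in a second direction}
Let $U$ be the set of triples $a\in\R_{>0}^3$ such that $Z$ contains every
surface having a splitting with areas $a$. It is invariant under positive
scalars. As in~\cite{HLM1}, we vary the areas by a Dehn twist in $\CCC_0$.

\begin{Lemma}\label{lm:areas}
The set $U$ is open.
\end{Lemma}

\begin{proof}
Let $a\in U$, scaled so that $a_0=1$. For
$\varepsilon=(\varepsilon_1,\varepsilon_2)\in\R^2$ put
$$\gamma=(1,0),\qquad\beta=\delta_1=\delta_2=(0,1),\qquad
v_i=(a_i/2,\,\varepsilon_i).$$
All the surfaces $Y(\gamma,v_1,v_2;\beta,\delta_1+t_1v_1,\delta_2+t_2v_2)$ have
splittings with areas $a$, so they belong to $Z$. Here
$v_0=(\ell,\varepsilon_1+\varepsilon_2)$, with $\ell=2+(a_1+a_2)/2$.

For small $\varepsilon$ the vectors remain admissible when $\beta$ is replaced by
$\beta+v_0$, and by Lemma~\ref{lm:model} this changes none of these surfaces.
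Lemma~\ref{lm:tori}, applied to the new description, shows that $U$ contains
$$a+(\gamma\wedge v_0,\ v_1\wedge v_0,\ v_2\wedge v_0).$$
We have
$$\gamma\wedge v_0=\varepsilon_1+\varepsilon_2,\qquad
v_i\wedge v_0=\frac{a_i}{2}(\varepsilon_1+\varepsilon_2)-\ell\varepsilon_i.$$
So the increment is an injective linear function of $\varepsilon$, and it
preserves the total area $2a_0+a_1+a_2$. Hence $U$ contains a neighbourhood of
$a$ in the plane of constant total area. By scaling, it contains a neighbourhood
of $a$ in $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write the surface as $Y=Y(\gamma,v_1,v_2;\delta_0,\delta_1,\delta_2)$, rotated so
that $\gamma,v_1,v_2$ point in the positive horizontal direction. Let $m_j$ be
the modulus of $\CCC_j$, its height divided by its circumference, and let $Z$ be
the orbit closure. The shear
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ replaces $\delta_j$
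by $\delta_j+sm_jv_j$, and $\delta_j$ matters only modulo $\Z v_j$. By
Kronecker's theorem, the line $\R(m_0,m_1,m_2)$ is dense in $\R^3/\Z^3$. So $Z$
contains all surfaces obtained by replacing each $\delta_j$ by
$\delta_j+t_jv_j$, with $t_j\in\R$.

By Lemma~\ref{lm:tori}, the triple of areas of the splitting~\eqref{eq:split} of
$Y$ belongs to $U$. By Lemma~\ref{lm:areas}, this remains true after any small
change of the six vectors. These are local coordinates on $\LLL$, so $Z$ contains
a neighbourhood of $Y$ in $\LLL$. Lemma~\ref{lm:ergodic} gives $Z=\LLL$.
\end{proof}

\end{document}
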